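# The motivic DT/PT correspondence by counting one scheme twice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Chang's motivic DT/PT correspondence for projective Calabi–Yau threefolds. We integrate the motivic Behrend function in two ways over one quasi-projective scheme of framed pairs. The required localization formula is proved directly, by cancelling terms in pairs in the Denef–Loeser formula.

## 1. Introduction

Let $X$ be a smooth projective complex threefold with $K_X\cong\mathcal O_X$ and $H^1(\mathcal O_X)=0$. Fix orientation data compatible with direct sums, such as that of Joyce and Upmeier [JU]. For a curve class $\beta$, homological or numerical, let $I_n(X,\beta)$ be the Hilbert scheme and $P_n(X,\beta)$ the moduli space of stable pairs. Both carry motivic Behrend functions $\nu$, recalled in §2. Put

$$\mathrm{DT}_{n,\beta}=\int_{I_n(X,\beta)}\nu,\qquad \mathrm{PT}_{n,\beta}=\int_{P_n(X,\beta)}\nu,$$

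and write $\mathrm{DT}_\beta(q)=\sum_n\mathrm{DT}_{n,\beta}q^n$ and $\mathrm{PT}_\beta(q)=\sum_n\mathrm{PT}_{n,\beta}q^n$.

**Theorem** (Chang [Ch]). *For every $\beta$,*
$$\mathrm{DT}_\beta(q)=\mathrm{DT}_0(q)\,\mathrm{PT}_\beta(q),$$
*with coefficients in the ring of monodromic motives in which $\mathbb L$ and all $\mathbb L^j-1$, $j\ge1$, are inverted.*

Chang integrates $(\mathbb L^{1/2}-\mathbb L^{-1/2})\nu$ over $I_n\times B\mathbb G_m$ and $P_n\times B\mathbb G_m$. This gives the same invariants, since $B\mathbb G_m$ contributes the factor $\mathbb L^{1/2}/(\mathbb L-1)$.

**Previous work.** The numerical correspondence was conjectured in [PT] and proved by Bridgeland [Br] and Toda [To]; see also Stoppa–Thomas [ST]. Local motivic cases are in [MMNS, DR].

Chang's is the only proof of the general motivic statement that I know. It constructs a good moduli space on the DT/PT wall by verifying $\Theta$-reductivity and S-completeness. It then applies the Alper–Hall–Rydh structure theorem in order to use Bu's integral identity for $(-1)$-shifted symplectic stacks [Bu]. Finally it integrates an identity in a Hall algebra.

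**What is new.** The contribution is the proof. It uses no stability conditions, good moduli spaces, structure theorems for stacks, motives over stacks or Hall algebras, and it quotes no form of the integral identity. Its inputs are the foundations of the invariants, listed in §2, and classical facts about Quot schemes, resolutions and torus actions. There are three steps.

1. An elementary cancellation gives a localization formula for $\mathbb G_m$-actions on schemes. Orientations enter only through square classes in residue fields (§3).
2. All pairs of a given type, once framed, form a single quasi-projective scheme with an action of $\mathrm{GL}_N$ (§4).
3. Letting $t\to0$ in suitable one-parameter subgroups gives the PT series. Letting $t\to\infty$ in the same subgroups gives the DT series (§5).

**Credit.** The two filtrations of a pair that we use are those of [Br, To, ST], and parameter schemes of this kind appear in [ST]. Lemma 4 extends [PT, Theorem 2.7].

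The statement of Lemma 2 is the integral identity of Kontsevich and Soibelman [KS]. It was proved by non-archimedean methods in [Lê, NP], and for arbitrary weights in [Bu]. Formulas like Proposition 3 are due to Maulik (unpublished; see [BJM, §5.3]) and Bu, and for sheaves to Descombes [De] and Kinjo–Park–Safronov [KPS]. I have not seen Maulik's argument. The idea of combining an equivariant resolution with the Białynicki-Birula decomposition comes from [BBS], and the pointwise view of orientations comes from [KS].

## 2. The invariants

A variety is a separated $\mathbb C$-scheme of finite type.

### 2.1. Motives and vanishing cycles

For a variety $Y$, let $\mathsf M(Y)$ be the ring $\overline{\mathcal M}{}^{\hat\mu}_Y$ of [BJM, §2], with its convolution product and with all $\mathbb L^j-1$ inverted. It is generated by varieties over $Y$ with a good action of $\hat\mu=\varprojlim\mu_a$. We prove the Theorem over $\mathsf M(\mathrm{pt})$, which maps to Chang's ring with rational coefficients.

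We use the scissor relations, base change and the projection formula. We also use the relation $[Z\times\mathbb A^1]=\mathbb L[Z]$, valid for any linear $\hat\mu$-action on $\mathbb A^1$. A $\mu_2$-torsor $\Pi$ on $Y$ has a class $\Upsilon(\Pi)$, which is multiplicative in $\Pi$ and commutes with pullback.

Pushforward to a point is written $\int$, and makes sense over constructible subsets. A bijective morphism is a piecewise isomorphism of reduced schemes, so it preserves integrals.

Let $g$ be a function on a smooth variety whose zero divisor $\sum a_iD_i$ has simple normal crossings. Locally $g=u\prod x_i^{a_i}$ with $u$ a unit. For $I\neq\emptyset$, let $D_I^\circ$ be the set of points lying on $D_i$ exactly for $i\in I$, and put $a_I=\gcd_{i\in I}a_i$. The Denef–Loeser nearby cycle is

$$\psi_g=\sum_{I\ne\emptyset}(1-\mathbb L)^{|I|-1}[\widetilde D_I],\qquad 
\widetilde D_I=\Big\{z^{a_I}\,u\prod_{l\notin I}x_l^{a_l}=1\Big\}\subset D_I^\circ\times\mathbb G_m\ \text{ locally},\tag{1}$$

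where $\mu_{a_I}$ scales $z$.

For a general function $f$ on a smooth variety, $\psi_f=h_!\psi_{f\circ h}$ for any log resolution $h$ that is an isomorphism over $\{f\neq0\}$. On components where $f$ is constant, $\psi_f=0$. The vanishing cycle $\phi_f=[f^{-1}(0)]-\psi_f$ is supported on $\operatorname{Crit}f$. See [BJM, §§2.2–2.3].

### 2.2. Oriented d-critical varieties

A d-critical variety $(Y,\theta)$ is covered by Zariski charts $\operatorname{Crit}f\subset U$, with $U$ smooth, in which $\theta$ is $f$ modulo the square of the Jacobian ideal [J]. Suppose $\mathbb G_m$ acts, preserves $\theta$, and $Y$ is covered by invariant affine opens. Then the charts can be chosen equivariant, with $f$ invariant [J, Proposition 2.43].

There is a line bundle $K_Y$ on $Y_{\rm red}$, identified with $K_U^{2}$ in each chart. An orientation is a square root $K_Y^{1/2}$. In a chart, the two square roots $K_Y^{1/2}$ and $K_U$ differ by a $\mu_2$-torsor $\Pi$. The motivic Behrend function is characterized by the formula

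$$\nu_Y=\mathbb L^{-\dim U/2}\,\phi_f\,\Upsilon(\Pi)\tag{2}$$

in every chart [BJM, Theorem 5.10]. With the induced structures, it satisfies

$$\nu_{Y\times Y'}=\nu_Y\boxtimes\nu_{Y'},\qquad p^*\nu_Y=\mathbb L^{d/2}\nu_{Y''}\tag{3}$$

for $p:Y''\to Y$ smooth of relative dimension $d$. The first formula follows from (2) and the Thom–Sebastiani theorem [BJM, §2.4]. The second is [BBBJ, Proposition 5.8].

Two square roots of a line over a field $\kappa\supset\mathbb C$ differ by a class in $\kappa^\times/\kappa^{\times2}$. Nonzero complex numbers are squares, so signs and universal constants never affect such a class.

At $y\in Y$ there is a canonical isomorphism $K_Y|_y\cong(\det T_y^*Y)^2$. In a chart, it is given by the determinant of the nondegenerate form $\operatorname{Hess}f$ on $T_yU/T_yY$ [J, Theorem 2.28].

Pointwise descriptions of this kind, here and in §2.3, also hold at non-closed points. Indeed, on a dense open subset of $\overline{\{y\}}$ all ranks are constant, and isomorphisms of line bundles there can be compared at closed points.

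For any scheme point $y$, let $\epsilon_Y(y)\in\kappa(y)^\times/\kappa(y)^{\times2}$ compare the square roots $K_Y^{1/2}|_y$ and $\det T_y^*Y$. Then $\epsilon$ is multiplicative on products, and in a chart

$$[\Pi_y]=\epsilon_Y(y)\cdot\operatorname{disc}\big(\operatorname{Hess}f\text{ on }T_yU/T_yY\big).\tag{4}$$

### 2.3. Complexes on $X$

Let $\mathfrak M$ be the Artin stack of perfect complexes on $X$ with no negative self-extensions. Its $(-1)$-shifted symplectic form [PTVV] gives a d-critical structure $\theta$, whose canonical bundle has fibres $K|_E=\det R\mathrm{Hom}(E,E)$ [BBBJ, Theorem 3.18].

The form is built from the Chern character and is additive under direct sums; see [KPS, Corollary 8.19]. The passage from the form to $\theta$ commutes with pullback. Hence, wherever the direct sum lies in $\mathfrak M$,

$$\oplus^*\theta=\theta\boxplus\theta.\tag{5}$$

Serre duality identifies $\det R\mathrm{Hom}(B,A)$ with $\det R\mathrm{Hom}(A,B)$, and so gives

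$$K|_{A\oplus B}\cong K|_A\otimes K|_B\otimes\det R\mathrm{Hom}(A,B)^2.\tag{6}$$

An orientation $K^{1/2}$ is *compatible with direct sums* if, in families, (6) is the square of an isomorphism

$$K^{1/2}|_{A\oplus B}\cong K^{1/2}|_A\otimes K^{1/2}|_B\otimes\det R\mathrm{Hom}(A,B).\tag{7}$$

Such an orientation exists [JU, Theorem 3.6], and we have fixed one.

Put $\delta(A,B)=\det\mathrm{Hom}(A,B)\otimes\det\mathrm{Ext}^1(A,B)^{-1}$. If $A\oplus B\in\mathfrak M$, then Serre duality applied to $\mathrm{Ext}^2$ and $\mathrm{Ext}^3$ gives

$$\det R\mathrm{Hom}(A,B)\cong\delta(A,B)\otimes\delta(B,A).\tag{8}$$

In particular, $\delta(E,E)$ is a square root of $K|_E$. For a field-valued point $E$, let $\epsilon(E)$ be the square class comparing it with $K^{1/2}|_E$.

A variety with a smooth morphism $p:Y\to\mathfrak M$ inherits the d-critical structure $p^*\theta$ and the orientation $p^*K^{1/2}\otimes\det\Omega_p$. At a point $y$ over $E$, the isomorphism $K_Y\cong p^*K\otimes(\det\Omega_p)^2$ used here is the square of the one given by

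$$0\to\mathrm{Hom}(E,E)\to T_p|_y\to T_yY\to\mathrm{Ext}^1(E,E)\to0.$$

See [J, Theorem 2.56] and the construction in [BBBJ, Theorem 3.18(b)]. In our notation, this says that

$$\epsilon_Y(y)=\epsilon(E).\tag{9}$$

The universal complexes make $I_n(X,\beta)$ and $P_n(X,\beta)$ smooth over $\mathfrak M$. This defines the invariants of §1.

**Lemma 1.** *If $A\oplus B$ is a field-valued point of $\mathfrak M$, then $\epsilon(A\oplus B)=\epsilon(A)\epsilon(B)$.*

*Proof.* Under (8), the isomorphism $\det R\mathrm{Hom}(A,B)\cong\det R\mathrm{Hom}(B,A)$ interchanges the two factors, up to sign. So the evident isomorphism
$$\delta(A\oplus B,A\oplus B)\cong\delta(A,A)\otimes\delta(B,B)\otimes\det R\mathrm{Hom}(A,B)$$
squares to (6), up to sign. The same holds for (7). Divide one by the other. ∎

## 3. Localization

Let $\mathbb G_m$ act on an affine variety $U$. A function $x$ has weight $w$ if $x(t\cdot u)=t^wx(u)$. Let $U^0$ be the fixed scheme. Let $U^+$ be the closed subscheme cut out by the functions of negative weight; its points are those with a limit as $t\to0$. Write $\eta:U^+\to U^0$ for the limit map.

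Suppose $U$ is smooth, and let $d_\pm$ be the numbers of positive and negative tangent weights along $U^0$. Then $U^0$ is smooth and $\eta$ is a Zariski $\mathbb A^{d_+}$-bundle [BB]. If $U$ has étale coordinates $x_i$ of weights $w_i$, then

$$(\eta,(x_i)_{w_i>0}):U^+\xrightarrow{\ \sim\ }U^0\times\mathbb A^{d_+}.\tag{10}$$

Indeed, this map is a closed embedding by the graded Nakayama lemma, and both sides are $\mathbb A^{d_+}$-bundles over $U^0$.

**Lemma 2.** *Let $U$ be smooth and affine, let $f$ be invariant, and put $f^0=f|_{U^0}$. Then*
$$\eta_!(\phi_f|_{U^+})=\mathbb L^{d_+}\phi_{f^0}\quad\text{in }\mathsf M(U^0).$$

*Proof.* On $U^+$ we have $f=f^0\circ\eta$, so it suffices to prove the formula for $\psi$. We may discard components of $U$ on which $f$ is constant.

*Step 1: normal crossings.* Suppose the divisor of $f$ has simple normal crossings. Its components are invariant, and the claim is local on $U^0$. So we may shrink $U$ around a fixed point and choose homogeneous étale coordinates with
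$$f=u\prod_{i\in J}x_i^{a_i},\qquad a_i>0.$$
The unit $u$ is homogeneous and nonzero at a fixed point, so it is invariant. Therefore $\sum_{i\in J}a_iw_i=0$.

Suppose first that $w_i=0$ for all $i\in J$. Then $f^0$ has normal crossings. By (1), $\psi_f|_{U^+}=\eta^*\psi_{f^0}$, and the claim follows from (10).

Otherwise there are $i,j\in J$ with $w_i<0<w_j$. Then $f^0=0$, so we must show that $\eta_!(\psi_f|_{U^+})=0$. Since $x_i$ vanishes on $U^+$, only sets containing $i$ contribute to (1). Group these sets in pairs $I$ and $I'=I\sqcup\{j\}$.

Put $B=D^\circ_{I'}\cap U^+$. By (10), $D_I^\circ\cap U^+=B\times\mathbb G_m$, with coordinate $x_j$ on the second factor. The unit $b=u\prod_{l\notin I'}x_l^{a_l}$ does not depend on $x_j$. With $e=a_{I'}=\gcd(a_I,a_j)$, the two covers are

$$\widetilde D_I|_{U^+}=\{z^{a_I}x_j^{a_j}b=1\}\subset B\times\mathbb G_m^2,\qquad 
\widetilde D_{I'}|_{U^+}=\{v^eb=1\}\subset B\times\mathbb G_m.$$

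The character $v=z^{a_I/e}x_j^{a_j/e}$ of $\mathbb G_m^2$ is primitive. Complete it to a basis $(v,v')$ of the character lattice. In these coordinates, the first cover is the product of the second with $\mathbb G_m$.

An element $\zeta\in\mu_{a_I}$ scales $v$ by $\zeta^{a_I/e}$, which is the action prescribed on the second cover. It scales $v'$ by a character. Hence, over $U^0$,
$$[\widetilde D_I|_{U^+}]=(\mathbb L-1)[\widetilde D_{I'}|_{U^+}].$$
So the terms $I$ and $I'$ of (1) cancel.

*Step 2: the general case.* Take an equivariant log resolution $h:\widetilde U\to U$ that is an isomorphism over $\{f\ne0\}$ [Ko, Chapter 3], and put $g=f\circ h$. Since $h$ is proper, $h^{-1}(U^+)$ is the set of points of $\widetilde U$ that have a limit.

By [Su], $\widetilde U$ is covered by invariant affine opens $W$. A point whose limit lies in $W$ belongs to $W^+$. Partition $\widetilde U^0$ into locally closed pieces, each contained in some $W$. Apply Step 1 over each piece, push forward to $U^0$, and sum. This gives

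$$\eta_!(\psi_f|_{U^+})=h_!\big(\mathbb L^{\tilde d_+}\,\psi_{g|\widetilde U^0}\big),$$

where $\tilde d_+$ counts positive weights on $\widetilde U$.

Components of $\widetilde U^0$ on which $g$ vanishes identically contribute zero. On the others, $g$ has normal crossings by Step 1. Also $\tilde d_+=d_+\circ h$ there, because $h$ is an isomorphism over $\{f\neq0\}$. These components thus form a log resolution of $f^0$ over the components of $U^0$ where $f^0\not\equiv0$. So the right side is $\mathbb L^{d_+}\psi_{f^0}$. ∎

The *index* of a fixed point $y$ of a variety $Y$ is the number of positive weights on $T_yY$ minus the number of negative weights.

**Proposition 3.** *Let $(Y,\theta)$ be an oriented d-critical variety. Let $\mathbb G_m$ act preserving $\theta$, with $Y$ covered by invariant affine opens. Then $(Y^0,\theta|_{Y^0})$ is d-critical.*

*Suppose $Y^0$ is oriented so that $\epsilon_{Y^0}=\epsilon_Y$ at all its scheme points, and that every fixed point has index $k$. For $Z\subset Y^0$ locally closed, let $Z^+$ and $Z^-$ be the sets of points with limit in $Z$ as $t\to0$ and $t\to\infty$ respectively. These sets are constructible, and*
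$$\int_{Z^\pm}\nu_Y=\mathbb L^{\pm k/2}\int_Z\nu_{Y^0}.$$

*Proof.* Inverting the action exchanges the two cases, so we treat $Z^+$. By cutting $Z$ into pieces, we may assume that $Y=\operatorname{Crit}f\subset U$ is an equivariant chart, with $U$ affine by [Su]. Then $Z^+$ is the preimage of $Z$ under $\eta:Y^+\to Y^0$.

Along $U^0$, the invariant form $df$ has only a weight-zero component. So $Y^0=\operatorname{Crit}f^0$ as schemes, and $(U^0,f^0)$ is a chart for $\theta|_{Y^0}$. Let $\Pi$ and $\Pi^0$ be the torsors of the two charts.

At a point $y\in Y^0$, the Hessian pairs weight $w$ with weight $-w$. So $T_yU/T_yY$ is the orthogonal sum of $T_yU^0/T_yY^0$ and a hyperbolic space, whose positive and negative parts are dual. It follows that $d_+-d_-=k$, and that the two Hessians have the same discriminant modulo squares.

By (4), $\Pi$ and $\Pi^0$ are isomorphic at every scheme point of $Y^0$. By spreading out and noetherian induction, they are isomorphic on the pieces of a finite stratification. Hence $\Upsilon(\Pi|_{Y^0})=\Upsilon(\Pi^0)$.

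The action extends to a map $\mathbb A^1\times Y^+\to Y^+$, which is the identity at $1$ and $\eta$ at $0$. Since $H^1_{\text{ét}}(-,\mu_2)$ is $\mathbb A^1$-invariant, $\Pi|_{Y^+}\cong\eta^*(\Pi|_{Y^0})$. As $\phi_f$ is supported on $Y$, formula (2), the projection formula and Lemma 2 give

$$\eta_!(\nu_Y|_{Y^+})=\mathbb L^{-(\dim U^0+d_++d_-)/2}\,\mathbb L^{d_+}\phi_{f^0}\,\Upsilon(\Pi^0)=\mathbb L^{k/2}\nu_{Y^0}.$$

Now integrate over $Z$. ∎

## 4. The scheme of framed pairs

A *pair* of type $(n,\beta)$ is a sheaf $F$ of dimension at most one, with $[F]=\beta$ and $\chi(F)=n$, together with a section $s:\mathcal O_X\to F$ whose cokernel has finite length.

Let $F_0\subset F$ be the largest subsheaf of finite length. Then $I_n(X,\beta)$ parametrizes the pairs with $\operatorname{im}s=F$, and $P_n(X,\beta)$ those with $F_0=0$.

To a pair we attach the complex $E=[\mathcal O_X\to F]$ in degrees $0$ and $1$. Its only possible negative self-extension group is $\mathrm{Hom}(\operatorname{coker}s,\ker s)$, which vanishes. So $E\in\mathfrak M$.

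The determinant of $E$ is canonically trivial, also in families. Indeed, it is trivial off $\operatorname{Supp}F$, which has codimension at least two in each fibre.

**Lemma 4.** *Over a local Artin $\mathbb C$-algebra $\Lambda$, deformations of $(F,s)$ are equivalent to deformations of $E$ with its trivialized determinant.*

*Proof.* Let $\mathcal E$ be such a deformation of $E$, and write $\mathcal O=\mathcal O_{X\times\operatorname{Spec}\Lambda}$. Filtering $\Lambda$ by ideals shows that $\mathcal E$ is an iterated extension of copies of $E$. So its only cohomology sheaves are $\mathcal H^0$ and $\mathcal H^1$, and $\mathcal H^1$ has finite support.

Let $j$ be the inclusion of the complement of $\operatorname{Supp}F$. The scheme $X\times\operatorname{Spec}\Lambda$ is Cohen–Macaulay of dimension three. Therefore $j_*j^*\mathcal O=\mathcal O$, and $\mathrm{Ext}^i(\mathcal H^1,\mathcal O)=0$ for $i\le2$. Consequently

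$$\mathrm{Hom}(\mathcal E,\mathcal O)=\mathrm{Hom}(\mathcal H^0,\mathcal O)=\mathrm{Hom}(j^*\mathcal E,j^*\mathcal O),\qquad \mathrm{Ext}^{<0}(\mathcal E,\mathcal O)=0.$$

Now $j^*\mathcal E$ is a line bundle, so it equals its determinant. The trivialization therefore extends to a unique map $\mathcal E\to\mathcal O$. Its cone $\mathcal F$ is functorial in $\mathcal E$, because the negative Ext groups vanish.

By uniqueness, this map restricts on the closed fibre to the projection $E\to\mathcal O_X$. So the derived restriction of $\mathcal F$ is the sheaf $F$, and $\mathcal F$ is a $\Lambda$-flat sheaf. Thus $\mathcal O\to\mathcal F$ deforms $(F,s)$. This construction is inverse to taking the complex of a pair. ∎

Fix $\beta$, an integer $n_0$ and a very ample $\mathcal O_X(1)$. Recall that $I_n(X,\beta)$ is projective, and empty for $n\ll0$. So we can choose $m\geq1$ such that $\mathcal O_C$ is $m$-regular for all $C\in I_n(X,\beta)$ with $n\le n_0$. For a pair of type $(n,\beta)$ with $n\le n_0$, the sheaf $F$ is an extension of a finite-length sheaf by such an $\mathcal O_C$. So $F$ is also $m$-regular.

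For $n\le n_0$, put $N=m\deg\beta+n$ and $V=\mathbb C^N$. (If $N<0$ there are no pairs.) Define

$$R_n=\{\text{pairs of type }(n,\beta)\text{ with an isomorphism }V\cong H^0(F(m))\},$$
$$Q_k=\{\text{sheaves }G\text{ of length }k\text{ with an isomorphism }\mathbb C^k\cong H^0(G(m))\}.$$

The scheme $Q_k$ is open in a Quot scheme, and is smooth over $\mathfrak M$ by $G\mapsto G[-1]$.

Recording the map $\sigma=H^0(s(m))$ realizes $R_n$ as a $\mathrm{GL}(V)$-invariant locally closed subscheme of

$$\mathrm{Quot}(V\otimes\mathcal O_X(-m))\times\mathrm{Hom}(H^0(\mathcal O_X(m)),V).\tag{11}$$

Indeed, it is a closed condition that the induced map $H^0(\mathcal O_X(m))\otimes\mathcal O_X(-m)\to F$ factors through $\mathcal O_X$, and the remaining conditions are open. In particular, $R_n$ is quasi-projective with a linearized action. So for any one-parameter subgroup it is covered by invariant affine opens.

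Since $H^1(\mathcal O_X)=0$, trivializations of the determinant lift along infinitesimal extensions. Lemma 4 therefore shows that $R_n\to\mathfrak M$ is smooth. It also gives, at each closed point $y$, an exact sequence of representations of the stabilizer

$$0\to\mathrm{Hom}(E,E)_0\to\mathfrak{gl}(V)\to T_yR_n\to\mathrm{Ext}^1(E,E)\to0,\tag{12}$$

where the subscript $0$ means trace-free.

Thus $R_n$ and $Q_k$ are oriented d-critical varieties. The action and the projection $\mathrm{GL}(V)\times R_n\to R_n$ have isomorphic composites to $\mathfrak M$. So $\theta$ is invariant, and by (3) the two pullbacks of $\nu_{R_n}$ agree.

For $0\le k\le N$, write $V=V'\oplus V''$ with $V'=\mathbb C^{N-k}$ and $V''=\mathbb C^k$. Let $\mathbb G_m$ act on $R_n$ through
$$\lambda_k(t)=\mathrm{id}_{V'}\oplus t\,\mathrm{id}_{V''}.$$

**Lemma 5.** *The fixed scheme of $\lambda_k$ is $R_{n-k}\times Q_k$. For every open $Z\subset R_{n-k}$,*
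$$\int_{(Z\times Q_k)^\pm}\nu_{R_n}=\mathbb L^{\pm k/2}\int_Z\nu_{R_{n-k}}\int_{Q_k}\nu_{Q_k}.$$

*Proof.* A family in $R_n$ is fixed exactly when its quotient splits as $F=F'\oplus G$ according to $V'\oplus V''$, and $\sigma$ lands in $V'$. Then $s$ is a section of $F'$. So $G$ is a quotient of $\operatorname{coker}s$, and its fibres have length $k$. This identifies the fixed scheme.

On the fixed scheme, $E=A\oplus B$ with $A=[\mathcal O_X\to F']$ and $B=G[-1]$. By (5), the restricted d-critical structure is the product structure. By (9) and Lemma 1, the product orientation satisfies the hypothesis on $\epsilon$ in Proposition 3.

It remains to compute the index. The groups $\mathrm{Ext}^*(A,B)$ have weight $1$, the groups $\mathrm{Ext}^*(B,A)$ have weight $-1$, and the weights of $\mathfrak{gl}(V)$ are symmetric. By (12) and Serre duality, the index is
$$(\mathrm{ext}^1-\hom)(A,B)-(\mathrm{ext}^1-\hom)(B,A)=-\chi(A,B)=\chi(A,G)=k,$$
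since $A$ has rank one. Now apply Proposition 3 and (3). ∎

## 5. Counting twice

Let $R_n^{\rm DT},R_n^{\rm PT}\subset R_n$ be the open subsets where $\operatorname{im}s=F$ and where $F_0=0$, respectively. At each point of $R_n$ we identify $V$ with $H^0(F(m))$.

**Lemma 6.** *For the action $\lambda_k$,*
$$(R^{\rm PT}_{n-k}\times Q_k)^+=\{H^0(F_0(m))=V''\},\qquad 
(R^{\rm DT}_{n-k}\times Q_k)^-=\{H^0((\operatorname{im}s)(m))=V'\}.$$

*Proof.* Let $F',F''\subset F$ be the subsheaves generated by $V'$ and $V''$. We compute limits in (11). The limit of a quotient is its associated graded [HL, Lemma 4.4.3], and $\lambda_k(t)$ sends $\sigma=(\sigma',\sigma'')$ to $(\sigma',t\sigma'')$.

As $t\to0$, the limit is $(F/F'',\bar s)\oplus(F'',0)$. Suppose it lies in $R^{\rm PT}_{n-k}\times Q_k$. Then $F''$ has finite length, $V''=H^0(F''(m))$, and $F/F''$ has no nonzero subsheaf of finite length. So $F''=F_0$.

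Conversely, if $V''=H^0(F_0(m))$, then $F''=F_0$. Then $(F/F_0,\bar s)$ is a stable pair framed by $V'$.

As $t\to\infty$, a limit exists exactly when $\sigma''=0$, and it is $(F',s)\oplus(F/F',0)$. If it lies in $R^{\rm DT}_{n-k}\times Q_k$, then $F'=\operatorname{im}s$ and $V'=H^0(F'(m))$.

Conversely, suppose $V'=H^0((\operatorname{im}s)(m))$. Then $\sigma''=0$. Since $\operatorname{im}s$ is $m$-regular, we have $F'=\operatorname{im}s$, and $V''$ frames $\operatorname{coker}s$. ∎

*Proof of the Theorem.* Put $\gamma_r=\mathbb L^{-r^2/2}[\mathrm{GL}_r]$, which is invertible, and define
$$S_k=\gamma_k^{-1}\int_{Q_k}\nu.$$
The usual formula for the class of a Grassmannian reads

$$[\mathrm{Gr}(k,N)]\,\gamma_k\,\gamma_{N-k}=\gamma_N.\tag{13}$$

The schemes $R^{\rm PT}_{n-k}$ and $R^{\rm DT}_{n-k}$ are principal $\mathrm{GL}_{N-k}$-bundles over $P_{n-k}(X,\beta)$ and $I_{n-k}(X,\beta)$. By (3), the integrals of $\nu$ over them are $\gamma_{N-k}\mathrm{PT}_{n-k,\beta}$ and $\gamma_{N-k}\mathrm{DT}_{n-k,\beta}$.

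Sort the points of $R_n$ by the subspace $H^0(F_0(m))\subset V$. On each Schubert cell $C\subset\mathrm{Gr}(k,N)$, choose a morphism $g:C\to\mathrm{GL}(V)$ with $g(c)V''=c$. By Lemma 6, the maps $(c,y)\mapsto g(c)y$ give a bijection

$$\coprod_{k,\,C}C\times(R^{\rm PT}_{n-k}\times Q_k)^+\longrightarrow R_n.$$

The invariance of $\nu$, Lemma 5 and (13) now give

$$\int_{R_n}\nu=\sum_k[\mathrm{Gr}(k,N)]\,\mathbb L^{k/2}\,\gamma_{N-k}\mathrm{PT}_{n-k,\beta}\;\gamma_kS_k
=\gamma_N\sum_k\mathbb L^{k/2}S_k\,\mathrm{PT}_{n-k,\beta}.$$

Sorting instead by the subspace $H^0((\operatorname{im}s)(m))$, of codimension $k$, gives in the same way

$$\int_{R_n}\nu=\gamma_N\sum_k\mathbb L^{-k/2}S_k\,\mathrm{DT}_{n-k,\beta}.$$

Put $S_\pm(q)=\sum_{k\ge0}\mathbb L^{\pm k/2}S_kq^k$. These series are invertible, since $S_0=1$. Comparing the two counts for all $n\le n_0$, we obtain

$$\mathrm{DT}_\beta(q)\,S_-(q)\equiv\mathrm{PT}_\beta(q)\,S_+(q)\pmod{q^{n_0+1}}.\tag{14}$$

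Sheaves of finite length are $m$-regular for every $m$. So (14) holds for $\beta=0$ to all orders, with the same $m$ and hence the same $S_\pm$. The only stable pair of class $0$ has $F=0$, so $\mathrm{PT}_0(q)=1$. Therefore $\mathrm{DT}_0=S_+/S_-$.

Dividing (14) by $S_-$ gives $\mathrm{DT}_\beta\equiv\mathrm{DT}_0\,\mathrm{PT}_\beta$ modulo $q^{n_0+1}$. Since $n_0$ was arbitrary, the Theorem follows. ∎

**Remark.** Chang also refines the identity to one over the separated good moduli spaces of the wall, with the product induced by direct sum. Given those spaces, the proof above yields the refinement too. The map from $R_n$ to such a space is $\mathrm{GL}(V)$-invariant, so it takes the same value at a point and at its limits. The proof of Proposition 3 is relative over the fixed locus. So every integral in Lemma 5 and §5 may be replaced by the pushforward to the corresponding moduli space. For $\beta=0$, one pushes forward by $(F,s)\mapsto F$ to the moduli space of finite-length sheaves.
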